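\documentclass[11pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ent}{{\mathbb H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\av}{{\mathbf a}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
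\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{The Ramsey exponent of a finite metric space in the max-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(\R^n_\infty,\M)$ be the least number of colours in a colouring of $\R^n$ with no monochromatic max-norm isometric copy of a metric space $\M$. We prove that $\chi(\R^n_\infty,\M)=(d(\M)^{-1}+o(1))^n$ for every finite $\M$ with at least two points, where $d(\M)$ is the supremum of the densities of the subsets of the line none of whose Cartesian powers contains $\M$. Frankl, Kupavskii, and Sagdeev had found the base of this exponent for subsets of the line and for products of arithmetic progressions. Our result solves their problem on Cartesian products, for arbitrary finite factors, and settles the two triangles they left open. The main ingredient is an isometric version of the Sauer--Shelah lemma.
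\end{abstract}

\section{Introduction}

Geometric Ramsey theory, which goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, asks how many colours are needed to keep a given configuration out of every colour class. This paper concerns the space $\R^n_\infty$, that is, $\R^n$ with the norm $\|\x\|_\infty=\max_i|x_i|$. A \emph{copy} of a metric space $\M=(M,\rho)$ is a subset isometric to it, and $\chi(\R^n_\infty,\M)$ denotes the least number of colours in a colouring of $\R^n_\infty$ without a monochromatic copy of $\M$. Throughout, $\M$ is finite and has at least two points, and Cartesian products carry the maximum metric.

For a two-point space this number is $2^n$. Kupavskii and Sagdeev~\cite{KS} proved that it grows exponentially for every $\M$. They first treated finite subsets of the line, called \emph{batons}, and then applied the product theorem of Frankl and R\"odl~\cite{FR}, which loses in the exponent at each application.

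Frankl, Kupavskii, and Sagdeev~\cite{FKS} studied the base $\chi_\M$ for which $\chi(\R^n_\infty,\M)=(\chi_\M+o(1))^n$. Using Dilworth's theorem, they expressed it for every baton through a density of sets avoiding that baton. They also found it for products of arithmetic progressions, and asked whether the base for a product of two batons is always the smaller of the two bases~\cite[Problem~1]{FKS}. Already triangles were left open: for the one with sides $2,3,4$, their bounds on the base are $3/2$ and $7/4$.

Later work has dealt with colourings of the plane~\cite{NS,FGST}, with long batons~\cite{KiS}, and with canonical theorems~\cite{GST}. As far as we know, the results of \cite{FKS} on $\chi_\M$ have not been extended, and even the existence of $\chi_\M$ was open in general. Here we determine it for all $\M$.

\section{New results}

We state the general formula first, then two applications, and finally the density theorem behind them. We write $[k]=\{1,\dots,k\}$ and $[k]_0=[k]\cup\{0\}$. Asymptotic notation refers to $n\to\infty$.

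\subsection{Arbitrary finite metric spaces}

Call a set $U\subset\R$ \emph{$\M$-avoiding} if no Cartesian power of $U$ contains a copy of $\M$. This is a one-dimensional condition, see Lemma~\ref{lem pair}. Let $d(\M)$ be the supremum of the upper densities $\limsup_{\ell\to\infty}|U\cap[-\ell,\ell]|/(2\ell)$ of Lebesgue measurable $\M$-avoiding sets. Avoiding a single distance of $\M$ shows that $d(\M)\ge1/2$.

\begin{Theorem}\label{th main}
For every finite metric space $\M$ with at least two points,
\[\chi(\R^n_\infty,\M)=\big(d(\M)^{-1}+o(1)\big)^n.\]
\end{Theorem}

In other words, colouring by translates of a Cartesian power is always optimal up to a factor $e^{o(n)}$. If $\M$ is a baton, then a set is $\M$-avoiding exactly when it contains no copy of $\M$, so in this case we get a formula of the kind proved in~\cite{FKS}.

\subsection{Cartesian products and triangles}

A set contains $\M_1\times\M_2$ in one of its powers if and only if it does so for both $\M_1$ and $\M_2$. Hence $d(\M_1\times\M_2)=\max\{d(\M_1),d(\M_2)\}$. This gives a positive answer to \cite[Problem~1]{FKS}, for any number of factors, which need not be batons.

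\begin{Corollary}\label{cor product}
For all finite metric spaces $\M_1,\dots,\M_m$ with at least two points each,
\[\chi_{\M_1\times\dots\times\M_m}=\min\{\chi_{\M_1},\dots,\chi_{\M_m}\}.\]
\end{Corollary}

Let $\T(a,b,c)$ be the three-point space with distances $a,b,c$. The next statement covers both triangles discussed in the concluding section of~\cite{FKS}.

\begin{Corollary}\label{cor triangle}
If $a,c\in\N$ and $(c-1)/2\le a\le c-1$, then $\chi_{\T(a,c-1,c)}=2-1/c$. In particular, $\chi_{\T(2,2,3)}=5/3$ and $\chi_{\T(2,3,4)}=7/4$.
\end{Corollary}

\subsection{An isometric Sauer--Shelah lemma}

The lower bound in Theorem~\ref{th main} comes from the following result.

\begin{Theorem}\label{th grid}
Let $X\subset\R$ be finite, $k,m\in\N$, and $\eps>0$, and let $n$ be sufficiently large. If $A\subset X^n$ and $|A|\ge(k+\eps)^n$, then there is $H\subset X$ with $|H|=k+1$ such that $A$ contains a copy of $H^m$. Moreover, the projection onto some $m$ coordinates maps this copy isometrically onto $H^m$.
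\end{Theorem}

The base $k$ is optimal, since a power of a $k$-element set contains no baton with $k+1$ points. The case $m=1$ and the case when $X$ is an arithmetic progression with $k+1$ terms follow from~\cite{FKS}. That some \emph{projection} of $A$ contains a product of $(k+1)$-element sets is a known extension of the Sauer--Shelah lemma, see \cite{CP,GMRT,HMMS}. The point of Theorem~\ref{th grid} is that such a product can be lifted to $A$ without increasing any distance.

\medskip

Section~\ref{sec prelim} introduces the notation and outlines the argument. In Section~\ref{sec line} we deduce Theorem~\ref{th main} from Theorem~\ref{th grid} and prove Corollary~\ref{cor triangle}. Sections~\ref{sec heights}--\ref{sec products} contain the proof of Theorem~\ref{th grid}, and Section~\ref{sec remarks} lists some remaining questions.

\section{Preliminaries}\label{sec prelim}

\subsection{Avoiding sets}

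We say that $U\subset\R$ \emph{misses} a pair $\{p,q\}$ of distinct points of $\M$ if there is no $1$-Lipschitz map $\varphi:\M\to U$ with $|\varphi(p)-\varphi(q)|=\rho(p,q)$.

\begin{Lemma}\label{lem pair}
A set $U\subset\R$ is $\M$-avoiding if and only if it misses some pair. If it misses no pair, then $U^m$ contains a copy of $\M$ for $m=\binom{|M|}2$.
\end{Lemma}

\begin{proof}
A map $\M\to U^n$ is an isometric embedding if and only if all its coordinates are $1$-Lipschitz and every distance is attained in one of them. One coordinate per pair is enough.
\end{proof}

\subsection{Flags}\label{sec flags}

It suffices to prove Theorem~\ref{th grid} for sets of integers. Indeed, whether a coordinate projection is an isometry on a subset of $X^n$ depends only on how the differences of elements of $X$ compare with each other. These comparisons form a system of linear equations and strict inequalities with integer coefficients, and such a system has an integer solution whenever it has a real one.

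So in Sections~\ref{sec heights}--\ref{sec products} we fix $N,k,m,\eps$ and consider sets $A\subset[N]_0^n$. Implied constants may depend on the fixed parameters, but all estimates are uniform in $A$.

An \emph{$s$-cube} is a set $\z+[s]_0^n$ with $\z\in\Z^n$, and we identify it with its corner $\z$. Put $\Omega=[1]_0\times\dots\times[N]_0$. A \emph{flag} is a pair $f=(\x,\uu)$, where $\x\in A$ and $\uu=(u_1,\dots,u_n)\in\Omega^n$. We call $u_j=(u_j^1,\dots,u_j^N)$ its $j$-th \emph{offset}, and define $\z^0(f),\dots,\z^N(f)$ by
\[z_j^0(f)=x_j,\qquad z_j^s(f)=x_j-u_j^s\quad(s\in[N]).\]
Thus a flag is a point of $A$ together with an $s$-cube containing it for each $s$. The cubes need not be nested. There are $e^{O(n)}$ flags.

An ordered pair of flags $f=(\x,\uu)$, $f'=(\x',\uu')$ is called
\begin{itemize}
\item an \emph{$i$-step of length $s\in[N]$} if $x'_i-x_i=s$ and $\z^r(f)=\z^r(f')$ for all $r\ge s$;
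\item a \emph{$j$-switch} if $\x=\x'$ and $\uu,\uu'$ agree outside the coordinate $j$.
\end{itemize}
For a step of length $s$ we have $\|\x'-\x\|_\infty=s$, because the two points share an $s$-cube. For a real function $g$ on flags, let $\osc_jg(f)$ be the maximum of $|g(f')-g(f'')|$ over the flags $f',f''$ obtained from $f$ by $j$-switches.

The poset argument of~\cite{FKS} can be read as follows. If $A$ has no long chains, then every point has a height in each direction, these heights take only $k$ values, and together they determine the point. However, a chain may move all the other coordinates at full speed, and such chains cannot be combined into a product. We use heights of flags instead. Section~\ref{sec heights} shows that the counting survives if the heights depend weakly on the individual offsets. From this, Section~\ref{sec walks} obtains a chain made of steps and only $O(\ln n)$ switches, whose steps respect any given colouring with subexponentially many colours. Section~\ref{sec products} chooses the colouring so that $m$ such chains can be combined.

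\subsection{Standard tools}

We use Brouwer's fixed point theorem and its extension by Kakutani: a set-valued self-map of a simplex with a closed graph and nonempty convex values has a fixed point. We write $\Ent$ for entropy and $\KL$ for relative entropy, both with natural logarithms. We need the chain rule, Pinsker's inequality $\|\mu-\mu'\|_1^2\le2\KL(\mu\|\mu')$, and the inequality $\sum_l\KL(\mu_l\|\pi)\le\KL(\mu\|\pi^{\otimes R})$ for a measure $\mu$ with marginals $\mu_1,\dots,\mu_R$; see~\cite{CT}. The next observation is used three times.

\begin{Lemma}\label{lem repeat}
Let $|V|=e^{O(n)}$. Suppose that a random partial colouring of $V$ colours each element with probability at least $1/2$, and that in every outcome it has at most $C$ colour classes, all having some property inherited by subsets. Then $V$ can be partitioned into $O(Cn)$ sets with this property.
\end{Lemma}

\begin{proof}
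With positive probability, each element is coloured in at least one of $\lfloor\log_2|V|\rfloor+1$ independent trials. Use the first trial that colours it.
\end{proof}

\section{Reduction to the line: proof of Theorem~\ref{th main}}\label{sec line}

Write $d=d(\M)$. For a finite $X\subset\R$, let $\alpha(X)$ be the largest size of its $\M$-avoiding subset. Averaging over the translates of a measurable $\M$-avoiding set gives
\begin{equation}\label{eq average}
\alpha(X)\ge d|X|.
\end{equation}
We need a converse. Its proof uses simultaneous approximation, as does the treatment of batons in~\cite{KS}.

\begin{Lemma}\label{lem line}
For every $\eps>0$ there are a finite nonempty $X\subset\R$ and a periodic $\M$-avoiding set $U$, consisting of finitely many intervals in each period, whose density is at least $(1-\eps)\alpha(X)/|X|$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the set of distances of $\M$, including $0$, let $D=\max\Lambda$, and let $\gamma_1,\dots,\gamma_t$ be a basis of the additive group generated by $\Lambda$. Fix a small $\eta>0$ and put
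\[F^+=\Big\{\sum_la_l\gamma_l:a_l\in[r-1]_0\Big\},\qquad F=\{y\in F^+:y+\Lambda\subset F^+\},\]
with $r$ so large that $|F|\ge(1-\eta)r^t$. By Kronecker's theorem, there is a real $\omega>0$ such that each $\omega\gamma_l$ is as close to $r^{-l}$ modulo $1$ as we wish. The numbers $\omega y$, $y\in F^+$, are then close modulo $1$ to the $r^t$ distinct multiples of $r^{-t}$. So we may assume that the points $y+j/\omega$, where $y\in F^+$ and $j\in\Z$, are pairwise at least $\kappa=(1-\eta)/(\omega r^t)$ apart. Let $Y$ be the set of these points. For a large multiple $\ell$ of $1/\omega$, put $X=(F+\omega^{-1}\Z)\cap[0,\ell)$. Then $X+\Lambda\subset Y$ and $\kappa|X|\ge(1-\eta)^2\ell$.

Take $H\subset X$ of size $\alpha(X)$ that misses a pair $\{p,q\}$, and put $U_0=H+[0,\kappa)$. For $x\in U_0$, let $\psi(x)\in H$ be the left end of its interval. If $x-x'\le\lambda\in\Lambda$, then $\psi(x)<\psi(x')+\lambda+\kappa$. Both $\psi(x)$ and $\psi(x')+\lambda$ belong to $Y$, so $\psi(x)-\psi(x')\le\lambda$. In the same way, $x-x'=\lambda$ implies $\psi(x)-\psi(x')=\lambda$. Composing with $\psi$ therefore shows that $U_0$ misses $\{p,q\}$.

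The set $U=U_0+(\ell+\kappa+D)\Z$ also misses $\{p,q\}$, since a $1$-Lipschitz image of $\M$ cannot meet two of these translates of $U_0$. Its density is $\kappa\alpha(X)/(\ell+\kappa+D)$, which is as required when $\eta$ is small and $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th main}]
Given a small $\eps>0$, take $X$ and $U$ from Lemma~\ref{lem line}, and put $k=\alpha(X)\ge1$. The density of $U$ is at most $d$, so $k\le d|X|/(1-\eps)$. By Lemma~\ref{lem pair}, if $H\subset X$ and $|H|=k+1$, then $H^m$ contains $\M$ for $m=\binom{|M|}2$. Thus Theorem~\ref{th grid} shows that, for large $n$, a subset of $X^n$ without a copy of $\M$ has fewer than $(k+\eps)^n$ points. Consequently,
\[\chi(\R^n_\infty,\M)\ge\Big(\frac{|X|}{k+\eps}\Big)^n\ge\Big(\frac{1-\eps}{(1+\eps)d}\Big)^n.\]

For the upper bound we use random translates, following \cite{ER,KS,FKS}. By \eqref{eq average}, the density of $U$ is at least $(1-\eps)d$. Divide the period into $b$ equal half-open cells and keep only the cells contained in $U$. For a large $b$, this gives an $\M$-avoiding set $U'$ of density $\delta\ge(1-2\eps)d$. A random translate of $(U')^n$ along the grid covers each of the $b^n$ cells of the period cube with probability $\delta^n$. Hence some $\lceil(1+n\ln b)\delta^{-n}\rceil$ translates cover $\R^n$, and none of them contains a copy of $\M$. It remains to let $\eps\to0$.
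\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor triangle}]
We show that $d=c/(2c-1)$. The set $[0,c)+(2c-1)\Z$ misses the side of length $c$, because a $1$-Lipschitz image of the triangle stays within one of its intervals.

Conversely, let $H\subset\Z$ miss some side. If this side has length $a$ or $c-1$, then $H$ has no two points at that distance, as the third vertex can be mapped onto one of the other two. If it has length $c$, then $H$ contains no triple $x<y<x+c$, since such a triple has one gap at most $\lfloor c/2\rfloor\le a$ and the other at most $c-1$. In the latter case, given $x\in H$, take the largest $j\in[c-1]_0$ with $x+j\in H$. Each pair $\{x+t,x+t+c\}$ with $0\le t<j$ contains at most one element of $H$. So at most $j+1$ of the $j+c$ integers $x,\dots,x+j+c-1$ lie in $H$, and $(j+1)/(j+c)\le c/(2c-1)$.

In both cases, $H$ contains at most $c\ell/(2c-1)+O(c)$ of any $\ell$ consecutive integers. For a measurable avoiding set $U$, apply this to $H=(U-y)\cap\Z$ and integrate over $y\in[0,1)$.
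\end{proof}

\section{Counting with smooth heights}\label{sec heights}

\begin{Proposition}\label{prop heights}
Suppose that for infinitely many $n$ we are given $A\subset[N]_0^n$ and a function $g=(g_1,\dots,g_n)$ from the flags to $[0,k-1]^n$ with the following properties.
\begin{itemize}
\item[{\rm(G1)}] The flags can be coloured with $e^{o(n)}$ colours so that $g_i(f')\ge g_i(f)+1-o(1)$ for every $i$ and every monochromatic $i$-step $(f,f')$.
\item[{\rm(G2)}] Uniformly over $\x\in A$ and over random vectors $\uu\in\Omega^n$ with independent offsets, the numbers $\Delta_{ij}=\E\osc_jg_i(\x,\uu)$ satisfy $\sum_j\big(\sum_i\Delta_{ij}^2\big)^{1/2}=o(n)$.
\end{itemize}
Then $|A|\le(k+o(1))^n$.
\end{Proposition}

We will assign to each point of $A$ a set of almost unit volume, on the exponential scale, inside a cube of side $k$, so that these sets overlap very little. Fix $0<\mu<1/8$ for the rest of the section.

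\subsection{Passing to smaller cubes}

A \emph{fractional $s$-cube} is a random $s$-cube whose corner has independent coordinates; we identify it with its distribution. For two of them, let $\dist(t,\hat t)$ be the sum of the total variation distances between their $n$ marginals. A \emph{fractional flag at $\x$} is a tuple $t=(t^1,\dots,t^N)$, where $t^s$ is a fractional $s$-cube that always contains $\x$. Sampling these cubes independently gives a random flag with independent offsets. Let $\bar g(\x,t)$ be the expectation of $g$ on this flag.

\begin{Lemma}\label{lem cover}
For every $\eta>0$ there is $\theta=\theta(\eta)>0$ such that the following holds for large $n$. Let $s\in[N]$ and $\av\in\R^n$, and let $\hat t^r$ be a fractional $r$-cube for each $r\ge s$. Let $A'$ consist of those $\x\in A$ that have a fractional flag $t$ with
\[\|\bar g(\x,t)-\av\|_\infty\le\tfrac12-\mu\quad\text{and}\quad\dist(t^r,\hat t^r)\le\theta n\ \text{ for all }r\ge s.\]
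Then $A'$ can be covered by at most $e^{\eta n}$ cubes of side $s-1$.
\end{Lemma}

\begin{proof}
Let $Q$ be a large constant. Independently for all $q\in[Q]$ and $r\ge s$, sample a cube $\hat\z_q^r$ from $\hat t^r$. For each $\x\in A'$ fix a suitable $t$. Using maximal couplings coordinate by coordinate, sample independent flags $f_1,\dots,f_Q$ from $t$ so that the expected number of triples $(q,r,j)$ with $r\ge s$ and $z^r_j(f_q)\ne\hat z^r_{q,j}$ is at most $NQ\theta n$. Let $E(\x)$ be the set of $i$ for which $Q^{-1}\sum_qg_i(f_q)$ differs from $\bar g_i(\x,t)$ by more than $\mu/2$. Chebyshev's inequality gives $\E|E(\x)|\le4k^2n/(\mu^2Q)$.

With probability at least $1/2$, neither of these two counts exceeds four times the bound on its expectation. In this case, colour $\x$ by the following data: the cubes $\z^r(f_q)$ for $r\ge s$ and $q\in[Q]$, the colours of the flags $f_q$ from (G1), the set $E(\x)$, and the restriction of $\x$ to $E(\x)$. Choose $Q$ so large that the last two items take at most $e^{\eta n/8}$ values. Then choose $\theta$ so small that, given the $\hat\z^r_q$, the first item takes at most $e^{\eta n/8}$ values. Each outcome then uses at most $e^{\eta n/2}$ colours.

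Two points $\x,\y$ of the same colour share an $s$-cube. Suppose that $y_i-x_i=s$ for some $i$. Then $i\notin E(\x)=E(\y)$, so the two averages of $g_i$ are both within $1/2-\mu/2$ of $a_i$. On the other hand, for each $q$ the $q$-th flags of $\x$ and $\y$ form a monochromatic $i$-step, so these averages differ by at least $1-o(1)$. This contradiction shows that every colour class lies in an $(s-1)$-cube. Now apply Lemma~\ref{lem repeat}.
\end{proof}

\subsection{Lists of cubes}

Fix $\eta_0>0$. For $s=1,\dots,N$ in turn, put
\[\theta_s=\theta(\eta_{s-1}/2),\qquad K_s=\big\lceil(2(N+1)/\theta_s)^2\big\rceil,\qquad\eta_s=\eta_{s-1}/(4NK_s).\]
Let $\Gamma=\mu\Z\cap[-1,k]$, and choose $\zeta>0$ so small that Hamming balls of radius $2\zeta n$ in $\Gamma^n$ have at most $e^{\eta_Nn}$ elements.

For all $\av\in\Gamma^n$ and $s=N,\dots,0$, we construct a list $\D_s(\av)$ of at most $e^{\eta_sn}$ cubes of side $s$. Write $\D_s(\av,b)$ for the union of the lists $\D_s(\av')$ over all $\av'$ within Hamming distance $b$ of $\av$. The list $\D_N(\av)$ consists of the single cube $[N]_0^n$. Suppose that the lists are defined for all $r\ge s$. For each $r\ge s$, choose a sequence of $K_s$ cubes from $\D_r(\av,2\zeta n)$, and let $\hat t^r$ be the fractional cube whose marginals are the empirical marginals of this sequence. There are at most $e^{2NK_s\eta_sn}=e^{\eta_{s-1}n/2}$ ways to make all these choices. For each of them, add to $\D_{s-1}(\av)$ the cubes provided by Lemma~\ref{lem cover} with $\eta=\eta_{s-1}/2$. The resulting list has the required size.

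Let $[\cc]\in\Gamma^n$ be the coordinatewise rounding of $\cc\in\R^n$ to a nearest element of $\Gamma$. Given $0<\kappa<\zeta/4$, call $\cc\in[-\frac12,k-\frac12]^n$ \emph{generic} if at most $\zeta n/2$ of its coordinates are within $\sqrt\kappa$ of a discontinuity of the rounding. We fix $\kappa$ so small that the volume of the non-generic points, which is at most $(2k)^n(2|\Gamma|\sqrt\kappa)^{\zeta n/2}$, does not exceed $4^{-n}$.

Let $\xi$ be a standard Gaussian vector in $\R^n$. The events $|\kappa\xi_j|>\sqrt\kappa$ are independent and have probability at most $\kappa$. So, for a generic $\cc$,
\begin{equation}\label{eq generic}
[\cc+\kappa\xi]\text{ and }[\cc]\text{ differ in at most }\zeta n\text{ coordinates with probability }1-o(1).
\end{equation}

For $\x\in A$, $s\in[N]$, and $\av\in\Gamma^n$, choose an $s$-cube $D^s_\x(\av)$ containing $\x$, taking it from $\D_s(\av,\zeta n)$ whenever this is possible. Let $t^s_\x(\cc)$ be the fractional cube with the same marginals as the random cube $D^s_\x([\cc+\kappa\xi])$. This defines a fractional flag $t_\x(\cc)$ at $\x$ for every $\cc\in\R^n$. Put
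\[F_\x(\cc)=\bar g(\x,t_\x(\cc)),\qquad C_\x=\big\{\cc\in\R^n:\|\cc-F_\x(\cc)\|_\infty\le\tfrac12-2\mu\big\}\subset\big[-\tfrac12,k-\tfrac12\big]^n.\]

\begin{Lemma}\label{lem overlap}
Every generic point $\cc$ belongs to at most $e^{\eta_0n}$ of the sets $C_\x$.
\end{Lemma}

\begin{proof}
Let $\cc\in C_\x$ and $\av=[\cc]$. Since $0$-cubes are points, it is enough to show that $\x$ lies in a cube from $\D_s(\av)$ for every $s$. This is clear for $s=N$. Assume it for all $r\ge s$, and fix such an $r$. By \eqref{eq generic} and the choice of $D^r_\x$, the cube $D^r_\x([\cc+\kappa\xi])$ belongs to $\D_r(\av,2\zeta n)$ with probability $1-o(1)$.

Take $K_s$ independent copies of this random cube, and let $\hat t^r$ have their empirical marginals. Each marginal of $t^r_\x(\cc)$ has at most $N+1$ atoms, so
\[\E\dist(t^r_\x(\cc),\hat t^r)\le(N+1)n/\sqrt{K_s}\le\theta_sn/2.\]
Thus, with positive probability, all the copies lie in $\D_r(\av,2\zeta n)$ and $\dist(t^r_\x(\cc),\hat t^r)\le\theta_sn$. We also have $\|F_\x(\cc)-\av\|_\infty\le1/2-\mu$. Hence $\x$ belongs to one of the sets $A'$ covered in the construction of $\D_{s-1}(\av)$.
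\end{proof}

\subsection{The volume bound}

\begin{Lemma}\label{lem volume}
Each set $C_\x$ has volume at least $(1-4\mu)^ne^{-o(n)}$.
\end{Lemma}

\begin{proof}
Every marginal probability of $t^s_\x(\cc)$ has the form $\E\phi(\cc+\kappa\xi)$ with $0\le\phi\le1$. This is a smooth function of $\cc$. Its derivative along a unit vector $e$ equals $\kappa^{-1}\E[\phi(\cc+\kappa\xi)\langle\xi,e\rangle]$, so its gradient has Euclidean norm at most $1/\kappa$. For $\omega\in\Omega$, let $p_{j\omega}(\cc)$ be the probability that the $j$-th offset equals $\omega$ under $t_\x(\cc)$. It is a product of $N$ such functions, so $\|\nabla p_{j\omega}\|_2\le N/\kappa$.

The map $F_\x$ is multilinear in the distributions of the $n$ offsets, and $\sum_\omega\nabla p_{j\omega}=0$. Therefore its Jacobian matrix is
\[J=\sum_{j\in[n]}\sum_{\omega\in\Omega}\mathbf b_{j\omega}(\nabla p_{j\omega})^{\mathsf T},\]
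where $\mathbf b_{j\omega}$ is the change in the expectation of $g$ when the $j$-th offset is set to $\omega$ instead of $0$. The $i$-th entry of $\mathbf b_{j\omega}$ is at most $\Delta_{ij}$ in absolute value. By (G2), the nuclear norm $\|J\|_*$, that is, the sum of the singular values, is at most $\sum_{j,\omega}\|\mathbf b_{j\omega}\|_2\|\nabla p_{j\omega}\|_2=o(n)$. The AM--GM inequality now gives, uniformly in $\cc$,
\[|\det(I-J)|\le\big(\|I-J\|_*/n\big)^n\le e^{o(n)}.\]

The map $\Psi(\cc)=\cc-F_\x(\cc)$ is onto: for each $\y$, the bounded continuous map $\cc\mapsto\y+F_\x(\cc)$ has a fixed point by Brouwer's theorem. Hence $\Psi(C_\x)$ is a cube of side $1-4\mu$. By the area formula, its volume is at most $\int_{C_\x}|\det(I-J)|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop heights}]
Summing the volumes of the generic parts of the sets $C_\x$, we obtain from Lemmas~\ref{lem overlap} and~\ref{lem volume} that
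\[|A|\big((1-4\mu)^ne^{-o(n)}-4^{-n}\big)\le e^{\eta_0n}k^n.\]
Both $\mu$ and $\eta_0$ can be taken arbitrarily small.
\end{proof}

\section{Walks with few switches}\label{sec walks}

A \emph{walk in direction $i$} is a sequence of flags in which every pair of consecutive flags, called a \emph{move}, is designated as an $i$-step, as a $j$-switch for a specified $j$, or as a \emph{pause}, in which the flag does not change. Put $L=\lfloor\ln n\rfloor$. A \emph{$k$-walk} is a walk with exactly $L$ moves, exactly $k$ of which are steps.

Given a partial colouring of the flags and a set $B(f)\subset[n]$ for each flag $f$, call a walk \emph{admissible} if all its flags are coloured, all its steps are monochromatic, and each of its $j$-switches $(f,f')$ satisfies $j\notin B(f)\cup B(f')$.

\begin{Proposition}\label{prop walks}
Let $|A|\ge(k+\eps)^n$, with $n$ sufficiently large, and fix sets $B(f)$ of size at most $n^{0.9}$. Suppose that a random partial colouring of the flags uses at most $\exp(n^{0.9})$ colours in each outcome, and leaves each flag uncoloured with probability at most $1/n$. Then with positive probability there is an admissible $k$-walk.
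\end{Proposition}

Suppose that this fails for infinitely many $n$. We will construct a function $g$ satisfying (G1) and (G2), which contradicts Proposition~\ref{prop heights}.

\subsection{Heights of flags}

Put $\gamma=2N/L$, and consider an outcome with no admissible $k$-walk. For a coloured flag $f$, let $h^*_i(f)$ be the maximum of
\[(\text{number of steps})-\gamma\cdot(\text{number of switches})\]
over the admissible walks in direction $i$ that end at $f$. For an uncoloured flag, put $h_i^*(f)=0$. A walk has at most $N$ steps. An admissible walk with at least $k$ steps has more than $L-k\ge L/2$ switches, since otherwise a part of it, padded with pauses, would be an admissible $k$-walk. The value of such a walk is negative, so $0\le h_i^*\le k-1$.

Let $h=\E h^*$. It has the following two properties.
\begin{itemize}
\item[(H1)] If $(f,f')$ is a $j$-switch and $j\notin B(f)\cup B(f')$, then $|h_i(f)-h_i(f')|\le\gamma'$ for all $i$, where $\gamma'=\gamma+2k/n$.
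\item[(H2)] The flags can be coloured with at most $\exp(n^{0.96})$ colours so that every monochromatic $i$-step $(f,f')$ satisfies $h_i(f')\ge h_i(f)+1-2n^{-0.02}$.
\end{itemize}
Property (H1) holds because a walk can be extended by the switch, in either direction, whenever both flags are coloured. For (H2), take $\lceil n^{0.05}\rceil$ independent outcomes. By Hoeffding's inequality, with probability $1-o(1)$ a given flag $f$ is coloured in all of them and the average of $h^*(f)$ over them is within $n^{-0.02}$ of $h(f)$ in every coordinate. In this case, colour $f$ by the tuple of its colours. Along a monochromatic $i$-step, $h^*_i$ increases by at least $1$ in each of the outcomes, so Lemma~\ref{lem repeat} gives (H2).

\subsection{Smoothing}

Property (H1) is too weak for (G2), as it allows $h_i$ to behave like a majority function of the offsets. We remove this behaviour by taking a soft maximum over a sparse random set of offsets. Put
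\[\delta=(\ln n)^{-1/4},\qquad\beta=(\ln n)^{1/2},\]
so that $\beta\gamma'\to0$, $\beta\delta\to\infty$, and $e^{\beta k}=n^{o(1)}$. To \emph{resample} a set of offsets means to replace them by independent uniform elements of $\Omega$. For $P\subset[n]$, let
\[h_i^P(\x,\uu)=\beta^{-1}\ln\E\exp\big(\beta h_i(\x,\uu')\big),\]
where $\uu'$ is obtained from $\uu$ by resampling on $P$.

Choose $\tau\in[0,\delta]$ uniformly. Then choose sets $P\subset S\subset[n]$ by putting each $j$ independently into $P$ with probability $\tau$, and into $S\setminus P$ with probability $\delta-\tau$. Let $\tilde\uu$ be obtained from $\uu$ by resampling on $S$, and define
\[g_i(\x,\uu)=\E\,h_i^P(\x,\tilde\uu)\in[0,k-1].\]

\begin{Lemma}
The function $g$ satisfies {\rm(G1)}.
\end{Lemma}

\begin{proof}
Take $Q_1=\lceil\delta^{-1/2}\rceil$ independent samples of $P$, $S$, and the new offsets on $S$. For each of them, take $Q_2=\lceil n^{0.01}\rceil$ independent samples of the offsets on $P$. We use the same samples for all flags, so that every flag $f$ gets $Q_1Q_2$ \emph{modifications}. Let $\hat g_i(f)$ be the result of replacing both expectations in the definition of $g_i(f)$ by averages over these samples. Since $1\le e^{\beta h_i}\le e^{\beta k}$ and the logarithm is $1$-Lipschitz on $[1,\infty)$,
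\[\E\big(\hat g_i(f)-g_i(f)\big)^2\le2k^2/Q_1+2e^{2\beta k}/Q_2.\]
Denote the right-hand side by $\eps_n^4$, and note that $\eps_n=o(1)$. Let $E(f)$ be the set of $i$ with $|\hat g_i(f)-g_i(f)|>\eps_n$, and let $S^*$ be the union of the sampled sets $S$. By Markov's inequality, with probability at least $1/2$ we have $|E(f)|\le\eps_nn$ and $|S^*|\le4Q_1\delta n=o(n)$.

In this case, colour $f=(\x,\uu)$ by the (H2)-colours of its modifications, the set $E(f)$, and the restriction of $\x$ to $S^*\cup E(f)$. Each outcome uses $e^{o(n)}$ colours. Let $(f,f')$ be a monochromatic $i$-step. Its two points agree on $S^*$, so the corresponding modifications of $f$ and $f'$ again form $i$-steps, and these are monochromatic in the colouring from (H2). Hence $\hat g_i(f')\ge\hat g_i(f)+1-2n^{-0.02}$. The two points differ in the coordinate $i$, so $i\notin E(f)=E(f')$, and therefore $g_i(f')\ge g_i(f)+1-o(1)$. Lemma~\ref{lem repeat} completes the proof.
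\end{proof}

\begin{Lemma}
The function $g$ satisfies {\rm(G2)}.
\end{Lemma}

\begin{proof}
Fix $\x$, and let $\uu$ have independent offsets. For given $i,j$ and for $\omega\in\Omega$, let $y_\omega$ be the value of $h_i^{P\setminus\{j\}}(\x,\tilde\uu)$ when $\tilde u_j$ is replaced by $\omega$. Put $X_{ij}=\max_\omega y_\omega-\min_\omega y_\omega$. Then $\Delta_{ij}\le\E X_{ij}$.

We differentiate in $\tau$, as in Russo's formula~\cite{Russo}. Increasing $\tau$ moves coordinates from $S\setminus P$ to $P$, so
\begin{equation}\label{eq russo}
\frac{d}{d\tau}\E\big[h_i^P(\x,\tilde\uu)\,\big|\,\tau\big]=\sum_j\E\bigg[\frac1\beta\ln\Big(\frac1{|\Omega|}\sum_\omega e^{\beta y_\omega}\Big)-\frac1{|\Omega|}\sum_\omega y_\omega\ \bigg|\ \tau\bigg].
\end{equation}
The expression in the brackets on the right is at least $c\min\{\beta X_{ij}^2,X_{ij}\}$ for some $c=c(N)>0$. To see this, shift the $y_\omega$ to have mean zero, and put $a=\beta\max y_\omega\ge\beta X_{ij}/|\Omega|$. The mean of $e^{\beta y_\omega}$ is at least $1+(e^a-1-a)/|\Omega|$, and the logarithm of this number is at least a constant times $\min\{a^2,a\}$.

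Write $X_{ij}=X'_{ij}+X''_{ij}$, where $X'_{ij}=X_{ij}$ if $X_{ij}\le1/\beta$, and $X'_{ij}=0$ otherwise. Averaging \eqref{eq russo} over $\tau\in[0,\delta]$, we get for each $i$ that
\begin{equation}\label{eq energy}
\sum_j\E(X'_{ij})^2=O\Big(\frac1{\beta\delta}\Big),\qquad\sum_j\E X''_{ij}=O\Big(\frac1\delta\Big).
\end{equation}
The first bound and the Cauchy--Schwarz inequality give
\[\sum_j\Big(\sum_i(\E X'_{ij})^2\Big)^{1/2}=O\big(n/\sqrt{\beta\delta}\big)=o(n).\]

It remains to deal with $X''_{ij}$. Call a flag \emph{$j$-bad} if $j\in B(f')$ for some $f'$ obtained from it by a $j$-switch. Given $P$ and $\tilde\uu$, let $\pi_j$ be the probability that $(\x,\tilde\uu)$ is $j$-bad after resampling on $P\setminus\{j\}$. By (H1) and since $y_{\omega'}\ge0$, for all $\omega,\omega'$ we have
\[e^{\beta y_\omega}\le\big(e^{\beta\gamma'}+\pi_je^{\beta k}\big)e^{\beta y_{\omega'}}.\]
As $\beta\gamma'\to0$, the inequality $X_{ij}>1/\beta$ forces $\pi_j\ge e^{-\beta k}$. So $\E X''_{ij}\le b_j$ for all $i$, where $b_j=ke^{\beta k}\E\pi_j$.

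Resampling on a subset of $S$ does not change the distribution of $\tilde\uu$, so $\E\pi_j$ is the probability that $(\x,\tilde\uu)$ is $j$-bad. The offsets of $\tilde\uu$ are independent, and each takes every value with probability at least $\delta/|\Omega|$. Thus $\E\pi_j\le(|\Omega|/\delta)\Pr[j\in B(\x,\tilde\uu)]$, and $\sum_jb_j\le n^{0.9+o(1)}$. Together with the second bound in \eqref{eq energy}, this yields
\[\sum_j\Big(\sum_i(\E X''_{ij})^2\Big)^{1/2}\le\sum_j\Big(b_j\sum_i\E X''_{ij}\Big)^{1/2}\le\Big(\sum_jb_j\Big)^{1/2}\Big(\sum_{i,j}\E X''_{ij}\Big)^{1/2}\le n^{0.95+o(1)}.\qedhere\]
\end{proof}

The last two lemmas complete the proof of Proposition~\ref{prop walks}.

\section{From walks to products: proof of Theorem~\ref{th grid}}\label{sec products}

Let $|A|\ge(k+\eps)^n$, with $n$ large. We will find a subset of $A$ that a coordinate projection maps isometrically onto $H_1\times\dots\times H_m$, where $H_l\subset[N]_0$ and $|H_l|=k+1$. This is enough: apply it with $2^{N+1}m$ factors, choose $m$ equal ones, and fix a point in each of the others.

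\subsection{Scripts and views}

Consider a $k$-walk $f_0,\dots,f_L$ in direction $i$, with points $\x^0,\dots,\x^L$. Its \emph{support} $T$ consists of $i$ and the coordinates of its switches. Its \emph{script} $\sigma$ lists the direction, the designations of the moves, and the restrictions of $\x^0,\dots,\x^L$ to $T$. The script determines the support $T(\sigma)$ and the numbers $a_\sigma(p)=x_i^p$, which take exactly $k+1$ values. By the triangle inequality,
\begin{equation}\label{eq chain}
\|\x^p-\x^{p'}\|_\infty=|a_\sigma(p)-a_\sigma(p')|.
\end{equation}
The \emph{level} of the move $(f_p,f_{p+1})$ is $a_\sigma(p+1)-a_\sigma(p)$. A move of level $s$ preserves $z^r_j$ for all $r\ge s$ and $j\notin T(\sigma)$. A \emph{mark} is a pair $v=(\sigma,p)$ consisting of a script and a position $p\in[L]_0$. Since $|T|\le L+1$, there are only $\exp(O(\ln^2n))$ marks.

For $P\subset[n]$, the \emph{view} $f_{-P}$ of a flag $f=(\x,\uu)$ consists of $P$, $\x$, and the offsets outside $P$. Put $b_0=\lceil n^{0.8}\rceil$. In this section, a \emph{random set} is obtained by choosing $b\in[b_0-1]_0$ uniformly, and then a uniform $b$-element subset of $[n]$.

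\subsection{A self-consistent distribution}

We want the steps of a random walk to preserve the marks of other walks drawn from the same distribution. Such a distribution will be found as a fixed point.

A \emph{record} is a tuple $(P,v_2,\dots,v_m)$ consisting of a set $P\subset[n]$ with $|P|<b_0$ and $m-1$ marks. Put $R=\lceil n^{0.05}\rceil$. A \emph{decorated walk} is a $k$-walk together with a sequence $\rr^p=(r_1^p,\dots,r_R^p)$ of records at each position $p$, such that
\begin{itemize}
\item the set $P_l$ in $r_l^p$ does not depend on $p$;
\item if $(f_p,f_{p+1})$ is a step, then $\rr^p=\rr^{p+1}$, and $\x^p$ agrees with $\x^{p+1}$ on $P_1\cup\dots\cup P_R$.
\end{itemize}
The set of decorated walks is finite. It is nonempty, since Proposition~\ref{prop walks} provides a $k$-walk, which can be given constant records with empty sets.

Let $\nu$ be a probability distribution on this set. Choose a decorated walk from $\nu$ and an independent uniform position in $[L]_0$. Let $f$, $v=(\sigma,p)$, and $\rr$ be the flag, the mark, and the records at that position. We also write $\nu(\cdot)$ for probabilities concerning these random variables.

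For a view $Y$ with set $P$, let $q(\cdot\mid Y)$ be the distribution of $v$ conditioned on $f_{-P}=Y$; take it to be uniform if this event has probability zero. For a flag $f$, let $\pi_f$ be the distribution of the record in which $P$ is a random set and $v_2,\dots,v_m$ are independent samples from $q(\cdot\mid f_{-P})$. Finally, put
\[B(f)=\big\{j:\nu(f,\ j\in T(\sigma))>n^{-1/2}\nu(f)\big\},\]
so that $|B(f)|\le(L+1)n^{1/2}$. Call a decorated walk \emph{$\nu$-allowed} if
\begin{itemize}
\item[(a)] $\nu(f_p,\rr^p)\le n\,\nu(f_p)\,\pi_{f_p}^{\otimes R}(\rr^p)$ for every position $p$;
\item[(b)] $j\notin B(f_p)\cup B(f_{p+1})$ for every $j$-switch $(f_p,f_{p+1})$.
\end{itemize}

\begin{Lemma}\label{lem fixed}
There is a distribution $\nu$ supported on $\nu$-allowed walks.
\end{Lemma}

\begin{proof}
We first show that a $\nu$-allowed walk exists for every $\nu$. Choose independent random sets $P_1,\dots,P_R$, the same for all flags. For each flag $f$ and each $l$, complete $P_l$ to a record by sampling the marks from $q(\cdot\mid f_{-P_l})$. The resulting sequence $\rr(f)$ has distribution $\pi_f^{\otimes R}$. Leave $f$ uncoloured if the pair $(f,\rr(f))$ violates the inequality in (a). Summing over the violating sequences shows that this has probability at most $1/n$. Otherwise, colour $f=(\x,\uu)$ by $\rr(f)$ and the restriction of $\x$ to $P_1\cup\dots\cup P_R$. Each outcome uses at most $\exp(O(R\ln^2n+Rb_0))\le\exp(n^{0.9})$ colours. By Proposition~\ref{prop walks}, some outcome has an admissible $k$-walk. With the records $\rr(f_p)$, it is a $\nu$-allowed decorated walk.

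Next, for a fixed decorated walk, conditions (a) and (b) are non-strict inequalities between continuous functions of $\nu$. Only the product $\nu(f)\pi_f^{\otimes R}(\rr)$ needs a comment. It is continuous where $\nu(f)>0$, because then all views of $f$ have positive probability, and it is continuous where $\nu(f)=0$, because it lies between $0$ and $\nu(f)$. So the map sending $\nu$ to the set of distributions on $\nu$-allowed walks has a closed graph and nonempty convex values. Kakutani's theorem finishes the proof.
\end{proof}

\subsection{Neighbouring positions}

Fix $\nu$ from Lemma~\ref{lem fixed}. Let $P$ be a random set independent of the decorated walk and the position. Put $Y=f_{-P}$ and $v_1=v$, and sample $v_2,\dots,v_m$ independently from $q(\cdot\mid Y)$. Denote the distribution of $(Y,v_1,\dots,v_m)$ by $\lambda$. Given $Y$, all $m$ marks are independent with distribution $q(\cdot\mid Y)$, so $\lambda$ is symmetric in the marks.

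For a tuple of scripts $\sig=(\sigma_1,\dots,\sigma_m)$ and a point $\p$ of the grid $[L]_0^m$, define a measure on views by
\[\lambda_{\sig,\p}(Y)=\lambda\big(Y,(\sigma_1,p_1),\dots,(\sigma_m,p_m)\big).\]
Put $T(\sig)=\bigcup_lT(\sigma_l)$. The \emph{$s$-trace} of a view $(\x,\uu)_{-P}$ with respect to $\sig$ consists of $P$, the restriction of $\x$ to $P$, and the numbers $z_j^r$ for $r\ge s$ and $j\notin P\cup T(\sig)$.

An edge $e=\p\p'$ of the grid in the $l$-th direction corresponds to a move of $\sigma_l$, and we give it the level $s$ of that move. Its \emph{defect} $D(\sig,e)$ is the $\ell_1$-distance between the images of $\lambda_{\sig,\p}$ and $\lambda_{\sig,\p'}$ under the $s$-trace.

\begin{Lemma}\label{lem defect}
We have $\sum_{\sig}\sum_eD(\sig,e)\le n^{-0.02}$.
\end{Lemma}

The proof uses two familiar entropy arguments: the averaging over coordinates from the parallel repetition theorem~\cite{Raz}, and the telescoping from correlation rounding~\cite{RT}.

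\begin{proof}
By symmetry, it suffices to bound by $O(n^{-0.025}\ln n)$ the sum over the edges in the first direction. Pauses have zero defect.

\emph{Steps.} The inequality in (a) holds for every pair $(f,\rr)$ of positive probability. Therefore,
\[\E\KL\big(\nu(\rr\mid f,v)\,\big\|\,\pi_f^{\otimes R}\big)=I(\rr;v\mid f)+\E\ln\frac{\nu(\rr\mid f)}{\pi_f^{\otimes R}(\rr)}\le\Ent(v)+\ln n=O(\ln^2n),\]
where $I$ is the mutual information. So for some $l\in[R]$ we have $\E\KL(\nu(r_l\mid f,v)\,\|\,\pi_f)=O(R^{-1}\ln^2n)$. Write $r_l=(P_l,v_2',\dots,v_m')$, and let $\lambda'$ be the distribution of $(f_{-P_l},v,v_2',\dots,v_m')$. By Pinsker's inequality, $\|\lambda-\lambda'\|_1=O(R^{-1/2}\ln n)$.

In a decorated walk, the two ends of a step of length $s$ carry the same record $r_l$, and their views with the set $P_l$ have the same $s$-trace. The two positions are equally likely to be chosen. Thus, with $\lambda'$ in place of $\lambda$, all steps in the first direction have zero defect. Each grid point lies on at most two edges in this direction, so for $\lambda$ these defects sum to at most $2\|\lambda-\lambda'\|_1=O(n^{-0.025}\ln n)$.

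\emph{Switches.} Put
\[\phi(f,P,j)=\big\|q(\cdot\mid f_{-P})-q(\cdot\mid f_{-(P\cup\{j\})})\big\|_1.\]
If $(f,f')$ is a $j$-switch of a walk with script $\sigma_1$, then $f_{-P}$ and $f'_{-P}$ have the same $0$-trace, and $f_{-(P\cup\{j\})}=f'_{-(P\cup\{j\})}$. By the latter equality, the distributions of $(v_2,\dots,v_m)$ given $f_{-P}$ and given $f'_{-P}$ are within $(m-1)(\phi(f,P,j)+\phi(f',P,j))$ of each other in $\ell_1$. Let $J$ be the set of coordinates of the at most two switches adjacent to the chosen position. It follows that the defects of the switches sum to at most
\begin{equation}\label{eq switch}
2m\,\E\sum_{j\in J}\phi(f,P,j)\le2m\Big(2\,\E\sum_{j\in J}\phi(f,P,j)^2\Big)^{1/2}.
\end{equation}
Since $J\subset T(\sigma)$, condition (b) gives $\nu(f,\ j\in J)\le n^{-1/2}\nu(f)$ for all $f$ and $j$. Hence the last expectation is at most $n^{-1/2}\sum_j\E\phi(f,P,j)^2$.

For fixed $P$ and $j$, Pinsker's inequality gives
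\[\E\phi(f,P,j)^2\le2\big(\Ent(v\mid f_{-(P\cup\{j\})})-\Ent(v\mid f_{-P})\big).\]
Let $\Ent_b$ be the average of $\Ent(v\mid f_{-P})$ over the sets $P$ of size $b$. This is a non-decreasing sequence between $0$ and $\Ent(v)$. Averaging over the random set, we get
\[\sum_j\E\phi(f,P,j)^2\le\frac2{b_0}\sum_{b<b_0}(n-b)(\Ent_{b+1}-\Ent_b)\le\frac{2n\Ent(v)}{b_0}=O(n^{0.2}\ln^2n).\]
So \eqref{eq switch} is $O(n^{-0.15}\ln n)$.
\end{proof}

\subsection{Assembling the product}

Write $|\lambda_{\sig,\p}|$ for the total mass of $\lambda_{\sig,\p}$. These masses sum to $1$ over all $\sig$ and $\p$. By Lemma~\ref{lem defect}, there is $\sig$ such that $\sum_\p|\lambda_{\sig,\p}|$ is positive and at least $n^{0.02}\sum_eD(\sig,e)$. Fix this $\sig$, and let $\p^*$ maximise $|\lambda_{\sig,\p}|$. The grid has $(L+1)^m<n^{0.02}$ points, so
\begin{equation}\label{eq root}
\sum_eD(\sig,e)<|\lambda_{\sig,\p^*}|.
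\end{equation}

Take a spanning tree of the grid with the least possible sum of levels, and root it at $\p^*$. We claim that one can choose views $Y_\p$ in the supports of the measures $\lambda_{\sig,\p}$ so that the two ends of every tree edge of level $s$ get the same $s$-trace.

Call a view in the support of $\lambda_{\sig,\p}$ \emph{dead at $\p$} if it cannot be extended to such a choice on the subtree rooted at $\p$. If $Y$ is dead at $\p$, then for some child $\p'$ all the views in the support of $\lambda_{\sig,\p'}$ that share the relevant trace with $Y$ are dead at $\p'$. So the mass of the dead views at $\p$ is at most the sum, over its children $\p'$, of $D(\sig,\p\p')$ and the mass of the dead views at $\p'$. By induction, the dead views at the root have mass at most $\sum_eD(\sig,e)$. The claim now follows from \eqref{eq root}.

Let $\x^\p\in A$ be the point of $Y_\p$. All the chosen views have the same set $P$, and their points agree on $P$. Fix $\p,\p'$, and put
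\[s=\max_{l\in[m]}|a_{\sigma_l}(p_l)-a_{\sigma_l}(p'_l)|.\]
We check that $\|\x^\p-\x^{\p'}\|_\infty=s$.

First, let $j\in T(\sigma_l)$. Since $\lambda_{\sig,\p}(Y_\p)>0$, the point $\x^\p$ occurs at position $p_l$ of some walk with script $\sigma_l$. So $x_j^\p$ is the value prescribed by that script, and the same holds for $\p'$. By \eqref{eq chain},
\[|x_j^\p-x_j^{\p'}|\le|a_{\sigma_l}(p_l)-a_{\sigma_l}(p_l')|,\]
with equality when $j$ is the direction $i_l$ of $\sigma_l$.

Second, let $j\notin P\cup T(\sig)$. A shortest grid path from $\p$ to $\p'$ uses only edges of level at most $s$. The same is true of the tree path, since otherwise exchanging an edge would decrease the sum of levels. Thus $z_j^s$ is constant along the tree path, and $|x_j^\p-x_j^{\p'}|\le s$.

We conclude that the projection onto the coordinates $i_1,\dots,i_m$ maps $\{\x^\p:\p\in[L]_0^m\}$ isometrically onto $H_1\times\dots\times H_m$, where $H_l=\{a_{\sigma_l}(p):p\in[L]_0\}$. Each $H_l$ has $k+1\ge2$ elements, which also forces $i_1,\dots,i_m$ to be distinct. This proves Theorem~\ref{th grid}. \qed

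\section{Concluding remarks}\label{sec remarks}

If all distances of $\M$ are integers, then $d(\M)$ is the largest density of an $\M$-avoiding subset of $\Z$. One inequality follows by integrating as in the proof of Corollary~\ref{cor triangle}, and the other by passing from $H$ to $H+[0,1)$ as in Lemma~\ref{lem line}. For a fixed pair, a set of integers misses that pair exactly when it contains no translate of finitely many finite patterns. Maximising the density is then a maximum mean cycle problem in a finite digraph, so $\chi_\M$ is rational and computable for such $\M$.

Our proof gives no useful bound on the $o(1)$ term in Theorem~\ref{th main}. For powers of an arithmetic progression, the bounds in~\cite{FKS} differ only by a polynomial factor, which suggests the following question.

\begin{Problem}
Is it true that $\chi(\R^n_\infty,\M)\ge n^{-C}d(\M)^{-n}$ for some $C=C(\M)$ and all large $n$?
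\end{Problem}

A quasi-polynomial factor may be needed. The covering by smaller cubes in Lemma~\ref{lem cover} resembles the disambiguation of partial concept classes, where such a loss is unavoidable~\cite{AHHM}.

Finally, the argument needs a finite alphabet and does not apply to infinite $\M$. In particular, it leaves untouched the conjecture from~\cite{FKS} that the chromatic number equals $n+1$ for geometric progressions with a fixed small ratio.

\begin{thebibliography}{99}

\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman, S. Moran, \emph{A theory of PAC learnability of partial concept classes}, Proc. FOCS 2021.

\bibitem{CP} M. Charikar, C. Pabbaraju, \emph{A characterization of list learnability}, Proc. STOC 2023.

\bibitem{CT} T. M. Cover, J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, E. G. Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.

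\bibitem{ER} P. Erd\H{o}s, C. A. Rogers, \emph{Covering space with convex bodies}, Acta Arith. 7 (1962), 281--285.

\bibitem{FGST} N. Frankl, P. Geh\'er, A. Sagdeev, G. T\'oth, \emph{Monochromatic infinite sets in Minkowski planes}, Discrete Comput. Geom., doi:10.1007/s00454-024-00702-5.

\bibitem{FKS} N. Frankl, A. Kupavskii, A. Sagdeev, \emph{Max-norm Ramsey theory}, European J. Combin. 118 (2024); arXiv:2111.08949.

\bibitem{FR} P. Frankl, V. R\"odl, \emph{A partition property of simplices in Euclidean space}, J. Amer. Math. Soc. 3 (1990), 1--7.

\bibitem{GMRT} G. Gao, J. Ma, M. Rong, T. Tran, \emph{Variants of VC dimension and their applications to dynamics}, arXiv:2310.05353.

\bibitem{GST} P. Geh\'er, A. Sagdeev, G. T\'oth, \emph{Canonical theorems in geometric Ramsey theory}, Combinatorial Theory 5(4) (2025), \#7.

\bibitem{HMMS} S. Hanneke, Q. Meng, S. Moran, A. Shaeiri, \emph{An optimal Sauer lemma over $k$-ary alphabets}, arXiv:2604.12952.

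\bibitem{KiS} V. Kirova, A. Sagdeev, \emph{Two-colorings of normed spaces without long monochromatic unit arithmetic progressions}, arXiv:2203.04555.

\bibitem{KS} A. Kupavskii, A. Sagdeev, \emph{All finite sets are Ramsey in the maximum norm}, Forum Math. Sigma 9 (2021), e55.

\bibitem{NS} A. Natalchenko, A. Sagdeev, \emph{Monochromatic triangles in the max-norm plane}, arXiv:2302.09972.

\bibitem{RT} P. Raghavendra, N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012.

\bibitem{Raz} R. Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. 27 (1998), 763--803.

\bibitem{Russo} L. Russo, \emph{An approximate zero-one law}, Z. Wahrsch. Verw. Gebiete 61 (1982), 129--139.

\end{thebibliography}

\end{document}
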